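\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\yy}{\mathsf y}
\newcommand{\bb}{\mathsf b}
\DeclareMathOperator\nbc{nbc}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\val{val}

\begin{document}

\title{Random thresholds on matroids and positivity of Macdonald structure constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deform Crapo's beta invariant of a matroid by ordering the ground set at
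random and weighting the bases it counts. For every simply laced root system,
we show that the coefficient of $P_{\mu+\nu-\gamma}$ in the product
$P_\mu P_\nu$ of Macdonald polynomials is such an invariant whenever $\gamma$
is a sum of distinct simple roots. It is therefore positive for all
$0<q,t<1$, unless the corresponding tensor product multiplicity vanishes. The
same invariant computes the finite part of the $p$-adic Igusa integral of an
affine hyperplane arrangement, and determines its sign.
\end{abstract}

\tableofcontents

\section{Introduction}

The elliptic binomial coefficients of Rains \cite{Ra} degenerate to
specializations of skew Macdonald polynomials, that is, to certain weighted
sums of the structure constants
\begin{equation}
P_\mu P_\nu=\sum_\lambda c^\lambda_{\mu\nu}(q,t)\,P_\lambda .
\end{equation}
Among the problems left open in \cite{Ra} are a general Pieri identity and an
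extension to other root systems. Multiplication is difficult even at the
Macdonald level, where the basic question is whether the individual structure
constants are nonnegative. For Jack polynomials, a strong form of this was
conjectured by Stanley \cite{St}; a Macdonald version was formulated by Ben
Dali and D'Adderio \cite{BD}.

For an arbitrary root system, nonnegativity is clear at $t=q$, and at $q=0$ it
follows from Schwer's formula \cite{Sch}. For general parameters one has Yip's
alcove walk formula \cite{Yip}, which has signs, and explicit formulas for
small weights \cite{DE}. In type $A$ much attention has gone to
Littlewood--Richardson multiplicity one, where the structure constant should
be a product; see \cite{AM,BG} and the recent announcement \cite{Sa}. The
latter also points to a Lean development of Mickler \cite{Mi}, reported to
prove the product formula. Its title suggests that it may cover the positivity
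conjectures in type $A$ as well; we have not been able to examine it.

We treat a family of structure constants in which both factors, the rank and
the parameters are unrestricted, and the multiplicities are unbounded. Let $R$
be simply laced. For a set $K$ of nodes of the Dynkin diagram, put
$\alpha_K=\sum_{i\in K}\alpha_i$. Let $\Gamma_{\mu\nu}(K)$ be the graph
obtained from the subdiagram $K$ by adding two vertices $0$ and $1$ joined by
an edge $\infty$, and then joining each $i\in K$ to $0$ by $(\mu,\alpha_i)$
edges and to $1$ by $(\nu,\alpha_i)$ edges. Give the edges $e\ne\infty$
independent random thresholds $\tau_e$, with $\Pr(\tau_e\ge n)=q^n$. Order the
edges by their thresholds, with $\infty$ first. Our main result (Theorem
\ref{thm:main}) is that
\begin{equation}\label{eq:intro}
c^{\mu+\nu-\alpha_K}_{\mu\nu}(q,t)
=\left(\frac{1-t}{1-q}\right)^{|K|}
\E\sum_{T}\ \prod_{e\in T\setminus\infty}(t/q)^{\tau_e},
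\end{equation}
where $T$ runs over the spanning trees of internal activity $1$ and external
activity $0$. The set of such trees depends on the order, but their number is
always the tensor product multiplicity. Thus \eqref{eq:intro} is a
Littlewood--Richardson rule without cancellation, valid for all $0<q,t<1$.

This falls well short of the general positivity problem. We say nothing when a
simple root occurs twice in $\mu+\nu-\lambda$, and nothing at the elliptic
level. In type $A$, the sign we obtain would also follow from a proof of the
conjecture of \cite{BD}. The formula itself, its consequences in types $D$ and
$E$, and the result on Igusa integrals described below appear to be new.

Section 2 contains the combinatorics, for an arbitrary matroid. We use a
decomposition of bases by activities, which belongs to the theory of
\cite{EL,KRS,GL}. The new point is that this decomposition remains compatible
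with the weights when the order is random, and so gives a convolution identity
between expectations.

In Section 3 we show that the resulting invariant is, up to a factor
$(-1/p)^d$, the finite part of the divergent integral $\int\prod|f_e|^{s_e}$
attached to an affine arrangement over a local field. The appearance of
maximum weight bases in such integrals is known from \cite{KU,JKU}, and the
auxiliary function $\yy$ below is a multivariate $p$-adic analogue of the
M\"obius transform of the topological zeta function studied in
\cite{vdV,MMS,FV}.

Section 4 proves \eqref{eq:intro}. The graphs that occur are those of the
arrangements used by Schechtman and Varchenko \cite{SV} to describe tensor
products. As in the proof of the Littlewood--Richardson rule by Knutson, Tao
and Woodward \cite{KTW}, we build an associative structure and then compare it
with the Pieri formula. Section 5 lists some open problems.

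\bigskip
\noindent{\bf Notation}

Let $B$ be a basis of a finite matroid with linearly ordered ground set. For
$e\notin B$, we write $C(e)$ for the unique circuit in $B\cup e$. The element
$e$ is {\em externally active} if it is the least element of $C(e)$. An
element $b\in B$ is {\em passive} if it has a {\em witness}, meaning an
element $e\notin B$ with $e<b$ and $b\in C(e)$; otherwise $b$ is {\em
internally active}. The set of bases of $N$ with no externally active element
is denoted by $\nbc(N)$. We write $r$ for the rank function,
$\tau(B)=\sum_{e\in B}\tau_e$, and $(a;q)_n=\prod_{0\le j<n}(1-q^ja)$.

\section{Random thresholds}

Let $M$ be a matroid on $E\cup\{\infty\}$ in which $\infty$ is not a loop, and
put $N=M/\infty$. For $H\subset E$, let $M_H$ be the restriction of $M$ to
$H\cup\infty$. In all our orders $\infty$ is the least element, so it belongs
to every basis in $\nbc(M)$ and is internally active.

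\begin{defn}
Let $\cB(M)$ be the set of $B\subset E$ with $B\cup\infty\in\nbc(M)$. Let
$\cB^\circ(M)$ consist of those $B\in\cB(M)$ for which every element of $B$ is
passive in $B\cup\infty$.
\end{defn}

By theorems of Crapo \cite{Cr1,Cr2}, the cardinality of $\cB^\circ(M)$ is the
beta invariant $\beta(M)$. It is independent of the order, and is nonzero if
and only if $M$ is connected.

\begin{lem}\label{lem:decomp}
The map $(H,B',B'')\mapsto B'\cup B''$ is a bijection from the set of triples
with $H$ a flat of $N$, $B'\in\cB^\circ(M_H)$ and $B''\in\nbc(N/H)$ onto
$\cB(M)$.
\end{lem}

\begin{proof}
Given $B\in\cB(M)$, call $Y\subset B$ {\em solid} if every $b\in Y$ has a
witness $e$ with $C(e)\subset Y\cup\{e,\infty\}$. A union of solid sets is
solid, so there is a largest solid set $B'$. Let $H$ be its closure in $N$,
and put $B''=B\setminus B'$. Then $B'\in\cB^\circ(M_H)$, and $B''$ is a basis
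of $N/H$.

For $e\in E\setminus(H\cup B'')$, the set $C(e)\cap B''$ is nonempty, and
together with $e$ it forms the fundamental circuit of $e$ in $N/H$. If $e$
were the least element of that circuit, then $B'\cup(C(e)\cap B'')$ would be
solid, contrary to maximality. Hence $B''\in\nbc(N/H)$, and the map is
surjective.

Conversely, let $(H,B',B'')$ be any triple, and put $B=B'\cup B''$. Then
$B\cup\infty$ is a basis of $M$. No element of $H$ is externally active, since
none is in $M_H$, and no element of $E\setminus H$ is, since none is in $N/H$.
So $B\in\cB(M)$, and $B'$ is solid.

Suppose that a solid set $Y$ meets $B''$. Let $b$ be the least element of
$Y\cap B''$, with witness $e$ as in the definition. Then $e\notin H$, since
$C(e)$ meets $B''$. As $B''\in\nbc(N/H)$, there is $b'\in C(e)\cap B''$ with
$b'<e<b$. But $b'\in Y$, a contradiction. Thus $B'$ is the largest solid set,
and the triple is determined by $B$.
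\end{proof}

We also need the behavior of $\cB^\circ$ under series and parallel reduction.

\begin{lem}\label{lem:sp}
Let $a<b$ be elements of $E$.
\begin{itemize}
\item[(1)] If $\{a,b\}$ is a circuit of $M$, then
$\cB^\circ(M)=\cB^\circ(M\setminus b)$.
\item[(2)] If $\{a,b\}$ is a cocircuit of $M$, then
$\cB^\circ(M)=\{B\cup b:B\in\cB^\circ(M/b)\}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) If $b$ is in the basis, then $a$ is externally active. Otherwise $C(b)$ is
either $\{a,b\}$, or $C(a)$ with $a$ replaced by $b$. So $b$ is externally
active only if $a$ is, and any element witnessed by $b$ is witnessed by $a$.

(2) Every basis meets $\{a,b\}$, and every circuit contains both elements or
neither. If $b$ is not in the basis, then $C(b)$ is the only fundamental
circuit containing $a$, so $a$ is internally active. We may thus assume that
$b$ is in the basis. Contracting $b$ removes it from the fundamental circuits
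without changing their least elements, so all other activities are unchanged.
Finally, $b$ is witnessed by $a$ if $a$ is not in the basis, and otherwise by
any witness for $a$.
\end{proof}

For $\tau\in\Z_{\ge0}^E$ and $S\subset E$, let $m(S)$ be the maximum of
$\tau(B)$ over the bases $B$ of $N|S$.

\begin{lem}\label{lem:greedy}
If $\tau$ is weakly increasing with respect to the order, then
\[
\sum_{B\in\nbc(N)}u^{\tau(B)}
=\sum_{S\ \mathrm{spanning}\ N}(-1)^{|S|-r(N)}u^{m(S)} .
\]
\end{lem}

\begin{proof}
Apply the greedy algorithm to $S$, starting from its largest element. It
returns a basis $B$ with $\tau(B)=m(S)$. It returns a given $B$ precisely when
$S$ is the union of $B$ with a set of elements externally active for $B$. The
signed sum over these $S$ vanishes unless there are no such elements.
\end{proof}

Now fix $w_e\in(0,1)$ for $e\in E$, and $u>0$ such that all $uw_e<1$. Let the
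$\tau_e$ be independent random variables with $\Pr(\tau_e\ge n)=w_e^n$ for
integers $n\ge0$. Order $E$ by increasing $\tau_e$, breaking ties by a fixed
order. Minors inherit the thresholds and the order.

\begin{defn}
We put
\[
\yy(N)=\E\sum_{B\in\nbc(N)}u^{\tau(B)},\qquad
\bb(M)=\E\sum_{B\in\cB^\circ(M)}u^{\tau(B)} .
\]
\end{defn}

Each summand is at most $\prod_e\max(1,u^{\tau_e})$, so both expectations are
finite and continuous in the parameters. The function $\yy$ is multiplicative
over direct sums. The function $\bb(M)$ is a power series in $u$ with
nonnegative coefficients whose sum is $\beta(M)$. In particular, $\bb(M)>0$ if
$M$ is connected, and $\bb(M)=0$ otherwise.

\begin{thm}\label{thm:conv}
We have
\[
\sum_F\yy(M|F)=\sum_H\bb(M_H)\,\yy(N/H),
\]
where $F$ runs over the hyperplanes of $M$ not containing $\infty$, and $H$
runs over the flats of $N$.
\end{thm}

\begin{proof}
We show that both sides equal $\E\sum_{B\in\cB(M)}u^{\tau(B)}$. Let
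$B\cup\infty$ be a basis of $M$, and let $F$ be the closure of $B$ in $M$. An
element $e\in E\setminus F$ has $\infty\in C(e)$, so is never externally
active. Hence $B\in\cB(M)$ if and only if $B\in\nbc(M|F)$, which gives the
left-hand side.

On the other hand, Lemma \ref{lem:decomp} gives, for each value of $\tau$,
\[
\sum_{B\in\cB(M)}u^{\tau(B)}
=\sum_H\Bigl(\sum_{B'\in\cB^\circ(M_H)}u^{\tau(B')}\Bigr)
\Bigl(\sum_{B''\in\nbc(N/H)}u^{\tau(B'')}\Bigr).
\]
For fixed $H$, the first factor depends only on the thresholds in $H$, and the
second only on those in $E\setminus H$. They are therefore independent, and
taking expectations gives the right-hand side.
\end{proof}

\begin{rem}
By Lemma \ref{lem:greedy}, $\yy$ does not depend on how ties are broken. The
term $H=E$ above is $\bb(M)$, so by induction the same is true of $\bb$.
\end{rem}

\section{The sign of an Igusa integral}

Let $\mathbb K$ be a nonarchimedean local field, with ring of integers $\cO$,
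uniformizer $\varpi$ and residue field of order $p$. Lattices are given volume
$1$. Let $f_e=\ell_e+c_e$, for $e\in E$, be affine functions on $\mathbb K^d$
with coefficients in $\cO$, whose linear parts $\ell_e$ are nonzero and span
the dual space. Put $f_\infty=1$, and let $M$ be the matroid of the $f_e$
together with $f_\infty$. Then $N$ is the matroid of the $\ell_e$. We assume
{\em good reduction}: the reductions of these functions modulo $\varpi$ define
the same matroid $M$. Fix real numbers $s_e>0$, and take $w_e=p^{-s_e}$ and
$u=1/p$.

For a flat $H$ of $N$, let $V_H=\bigcap_{e\in H}\ker\ell_e$, with its lattice
$V_H\cap\cO^d$. For flats $H\subset G$, define
\[
I_n(G)=\int\prod_{e\in G}|f_e|^{s_e},\qquad
Z_n(H,G)=\int\prod_{e\in G\setminus H}|\ell_e|^{s_e}.
\]
The integrals are over $\varpi^{-n}$ times the induced lattice in
$\mathbb K^d/V_G$ and in $V_H/V_G$ respectively. By homogeneity,
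\[
Z_n(H,E)=\Lambda_H^n\,Z_0(H,E),\qquad
\Lambda_H=p^{\,d-r(H)}\prod_{e\notin H}p^{s_e}.
\]
Note that $\Lambda_H>1$ for $H\ne E$, while $\Lambda_E=Z_0(E,E)=1$.

\begin{thm}\label{thm:igusa}
For all $n\ge0$,
\[
\int_{\varpi^{-n}\cO^d}\prod_{e\in E}|f_e(x)|^{s_e}\,dx
=\sum_H(-u)^{r(H)}\,\bb(M_H)\,Z_0(H,E)\,\Lambda_H^n .
\]
In particular the finite part of the integral over $\mathbb K^d$, that is, the
term independent of $n$, is $(-1/p)^d\,\bb(M)$. For all positive exponents, it
has sign $(-1)^d$ if $M$ is connected, and vanishes otherwise.
\end{thm}

\begin{proof}
We prove by induction on $n$ that, for every flat $G$,
\begin{equation}\label{eq:IZ}
I_n(G)=\sum_{H\subset G}(-u)^{r(H)}\,\bb(M_H)\,Z_n(H,G).
\end{equation}

First let $n=0$. For $x\in\cO^d$ we have
$|f_e(x)|^{s_e}=\E\,(1-\mathbf 1[\val f_e(x)>\tau_e])$. Expand the product over
$e\in G$ as a sum over subsets $S$. If $\infty$ lies in the closure of $S$,
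then $1$ is an $\cO$-linear combination of the $f_e$ with $e\in S$, so the
conditions $\val f_e>\tau_e$ are incompatible. Otherwise they follow from the
conditions for the greedy basis of $S$, and define a set of volume
$u^{r(S)+m(S)}$. Grouping the sets $S$ by their closures and using Lemma
\ref{lem:greedy}, we get
\[
I_0(G)=\sum_F(-u)^{r(F)}\yy(M|F),
\]
summed over the flats $F\subset G$ of $M$ that avoid $\infty$. In the same way,
\[
Z_0(H,G)=\sum_{H\subset G'\subset G}(-u)^{r(G')-r(H)}\,\yy\bigl((N|G')/H\bigr).
\]
Each $F$ is a hyperplane of $M_{G'}$ for exactly one flat $G'\subset G$ of
$N$, and then $r(F)=r(G')$. So \eqref{eq:IZ} follows by applying Theorem
\ref{thm:conv} to each $M_{G'}$.

Now let $n\ge1$. Divide the domain of $I_n(G)$ according to the residue $\xi$
of $\varpi^nx$, and let $G'$ be the flat of those $e\in G$ with
$\ell_e(\xi)=0$. For $e\in G\setminus G'$ we have $|f_e(x)|=p^n$. By good
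reduction, $\xi$ lifts to a vector annihilated by the $\ell_e$ with $e\in G'$.
Translating by $\varpi^{-n}$ times this vector leaves the corresponding $f_e$
unchanged. Therefore
\[
I_n(G)=\sum_{G'\subset G}I_{n-1}(G')\,\Xi_n(G',G),
\]
where
\[
\Xi_n(G',G)=\chi(G',G)\,p^{(n-1)(r(G)-r(G'))}
\prod_{e\in G\setminus G'}p^{ns_e},
\]
and $\chi(G',G)$ counts the residue classes in $V_{G'}/V_G$ on which no
$\ell_e$ with $e\in G\setminus G'$ vanishes. The same argument gives
\[
Z_n(H,G)=\sum_{H\subset G'\subset G}Z_{n-1}(H,G')\,\Xi_n(G',G).
\]
Thus both sides of \eqref{eq:IZ} satisfy the same recurrence.
\end{proof}

\section{Macdonald polynomials}

Let $R$ be an irreducible simply laced root system, with $(\alpha,\alpha)=2$.
We use the usual notation $W$, $\alpha_i$, $\omega_i$, $\rho$, and write
$\mu_i=(\mu,\alpha_i)$. For $0<q,t<1$ and $\lambda$ dominant, the Macdonald
polynomial $P_\lambda$ is the orbit sum $m_\lambda$ plus lower orbit sums. The
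$P_\lambda$ are orthogonal for the weight
$\prod_{\alpha\in R}(e^\alpha;q)_\infty/(te^\alpha;q)_\infty$, depend
continuously on $(q,t)$, and are the Weyl characters when $t=q$. We put
$c^\lambda_{\mu\nu}=0$ if $\lambda$ is not dominant.

Let $\Sigma(\omega)$ be the set of weights whose dominant conjugate is at most
$\omega$. Let $q^\eta t^\rho$ be the point at which $e^\xi$ takes the value
$q^{(\xi,\eta)}t^{(\xi,\rho)}$, and let $T_\sigma e^\xi=q^{(\sigma,\xi)}e^\xi$.
We use three results of Cherednik \cite{Ch}; see also
\cite[Sections 4.4 and 5.3]{Mac2}.
\begin{itemize}
\item[(a)] (Evaluation.)
\[
P_\lambda(t^\rho)=t^{-(\lambda,\rho)}\prod_{\alpha>0}
\frac{(t^{\hgt\alpha+1};q)_{(\lambda,\alpha)}}
     {(t^{\hgt\alpha};q)_{(\lambda,\alpha)}}.
\]
\item[(b)] (Symmetry.) If $\tilde P_\lambda=P_\lambda/P_\lambda(t^\rho)$, then
$\tilde P_\lambda(q^\mu t^\rho)=\tilde P_\mu(q^\lambda t^\rho)$.
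\item[(c)] (Difference operators.) For each dominant $\omega$ there is an
operator $D_\omega=\sum_{\sigma\in\Sigma(\omega)}g_\sigma T_\sigma$ with
$D_\omega P_\lambda=m_\omega(q^\lambda t^\rho)P_\lambda$. The $g_\sigma$ are
rational functions whose denominators are products of factors $1-q^ke^\alpha$,
and for $\sigma\in W\omega$,
\[
g_\sigma=t^{-(\om\hspace{0pt},\rho)}\prod_{\alpha\in R:\ (\sigma,\alpha)>0}
\frac{(te^\alpha;q)_{(\sigma,\alpha)}}{(e^\alpha;q)_{(\sigma,\alpha)}},
\]
where the exponent of $t$ is minus the pairing of $\omega$ with $\rho$.
\end{itemize}

From now on all $w_e=q$ and $u=t/q$, so that $uw_e=t<1$. We put
\[
\kappa=\frac{1-t}{1-q}=\frac1{\E\,u^{\tau_e}}.
\]
For a connected graph, $\yy$ and $\bb$ refer to its cycle matroid. For a
disconnected graph they are defined to be $0$.

\begin{thm}\label{thm:main}
For all dominant weights $\mu,\nu$, all sets $K$ of nodes, and all $0<q,t<1$,
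\[
c^{\mu+\nu-\alpha_K}_{\mu\nu}(q,t)=\kappa^{|K|}\,\bb(\Gamma_{\mu\nu}(K)).
\]
\end{thm}

The proof takes place in the algebra $A=\R[x_i]/(x_i^2)$, with one generator
for each node. We write $x^J=\prod_{i\in J}x_i$. The function $e^{-\mu}P_\mu$
is a polynomial in the variables $x_i=e^{-\alpha_i}$; let $\pi_\mu$ be its
image in $A$. Then
\begin{equation}\label{eq:pi}
\pi_\mu\pi_\nu=\sum_Kc^{\mu+\nu-\alpha_K}_{\mu\nu}\,x^K\,\pi_{\mu+\nu-\alpha_K}.
\end{equation}
Let $G_\mu(J)$ be the graph obtained from the subdiagram $J$ by adding one
vertex, joined to each $i\in J$ by $\mu_i$ edges. Define
\[
Y_\mu=\sum_J\kappa^{|J|}\,\yy(G_\mu(J))\,x^J\in A.
\]

\begin{prop}\label{prop:Y}
We have $\bb(\Gamma_{\mu\nu}(K))=0$ unless $\mu+\nu-\alpha_K$ is dominant, and
\[
Y_\mu Y_\nu=\sum_K\kappa^{|K|}\,\bb(\Gamma_{\mu\nu}(K))\,x^K\,
Y_{\mu+\nu-\alpha_K}.
\]
\end{prop}

\begin{proof}
Put $\lambda=\mu+\nu-\alpha_K$. For $i\in K$, the vertex $i$ has degree
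$\lambda_i+2$ in $\Gamma_{\mu\nu}(K)$. For $i\notin K$, $\lambda_i$ is
$\mu_i+\nu_i$ plus the number of neighbors of $i$ in $K$. So if $\lambda$ is
not dominant, some vertex of $K$ has degree at most $1$, and $\bb$ vanishes.

Now compare coefficients of $x^J$. If $\Gamma_{\mu\nu}(J)$ is disconnected,
every term on both sides vanishes. Otherwise apply Theorem \ref{thm:conv} to
its cycle matroid $M$. The hyperplanes avoiding $\infty$ correspond to the
decompositions $J=J_0\sqcup J_1$ with $G_\mu(J_0)$ and $G_\nu(J_1)$ connected,
and $M|F$ is the direct sum of the matroids of these two graphs. This gives
the left-hand side.

A flat $H$ contributes only if $M_H$ is connected. In that case $H\cup\infty$
is the edge set of a connected induced subgraph $\Gamma_{\mu\nu}(K)$ with
$K\subset J$. Contracting this subgraph gives
$G_{\mu+\nu-\alpha_K}(J\setminus K)$, by the description of $\lambda_i$ above.
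This gives the right-hand side.
\end{proof}

We next compare the two sets of structure constants when one factor is
fundamental. Fix a node $i$. Call $K$ {\em rooted} if it is connected and
contains $i$. We then view $K$ as a tree with root $i$, let $K_j$ be the set
consisting of $j$ and its descendants, and put
\begin{equation}\label{eq:V}
V_K(\mu)=\prod_{j\in K}\frac{(1-z_j/t)(1-tz_j/q)}{(1-z_j)(1-z_j/q)},\qquad
z_j=q^{(\mu,\alpha_{K_j})}\,t^{|K_j|}.
\end{equation}
If a nonempty set $K$ has $k$ components, then $(\alpha_K,\alpha_K)=2k$.
Consequently:
\begin{itemize}
\item if $K$ is rooted, then $\alpha_K$ is a root and
$\omega_i-\alpha_K=s_{\alpha_K}\omega_i$;
\item otherwise $\omega_i-\alpha_K$ is longer than $\omega_i$, so it does not
lie in $\Sigma(\omega_i)$.
\end{itemize}

\begin{lem}\label{lem:pieri}
Let $q,t$ be algebraically independent. Suppose that $K$ is nonempty and
$\lambda=\mu+\omega_i-\alpha_K$ is dominant. Then $c^\lambda_{\mu\omega_i}$ is
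$V_K(\mu)$ if $K$ is rooted, and $0$ otherwise.
\end{lem}

\begin{proof}
For dominant $\omega$, write $m_\omega\tilde P_\mu=\sum_\eta a_\eta\tilde
P_\eta$. Evaluate the eigenvalue equation in (c) at $q^\mu t^\rho$, where the
$g_\sigma$ have no poles, and use (b). We find that
\[
\sum_\sigma g_\sigma(q^\mu t^\rho)\,f(q^{\mu+\sigma}t^\rho)
=\sum_\eta a_\eta\,f(q^\eta t^\rho)
\]
for every Macdonald polynomial $f$, hence for every $W$-invariant Laurent
polynomial. Since $\rho$ is regular, the points $q^\eta t^\rho$ lie in
distinct $W$-orbits. Therefore $a_\eta=g_{\eta-\mu}(q^\mu t^\rho)$, and this
is zero unless $\eta-\mu\in\Sigma(\omega)$.

Apply this to the orbit sums occurring in $P_{\omega_i}$. If $K$ is not
rooted, none contributes. If $K$ is rooted, put $\sigma=\omega_i-\alpha_K$.
Then only $m_{\omega_i}$ contributes, and
\[
c^\lambda_{\mu\omega_i}
=g_\sigma(q^\mu t^\rho)\,P_\mu(t^\rho)/P_{\mu+\sigma}(t^\rho).
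\]

Let $\alpha>0$ satisfy
$(\sigma,\alpha)=(\omega_i,\alpha)-(\alpha_K,\alpha)<0$. Then either
$\alpha=\alpha_K$, or $(\alpha_K,\alpha)=1$ and $(\omega_i,\alpha)=0$. In the
second case $\alpha_K-\alpha$ is a positive root involving $\alpha_i$. It
follows that these roots are exactly the $\alpha_{K_j}$ for $j\in K$, and each
has $(\sigma,\alpha)=-1$.

By (a) and (c), the factors belonging to the positive roots with
$(\sigma,\alpha)>0$ cancel, and the root $\alpha_{K_j}$ contributes
\[
\frac{1-t/z_j}{1-1/z_j}\cdot\frac{1-tz_j/q}{1-z_j/q}
=t\,\frac{(1-z_j/t)(1-tz_j/q)}{(1-z_j)(1-z_j/q)}.
\]
The remaining factor is $t^{(\sigma-\omega_i,\rho)}=t^{-|K|}$.
\end{proof}

\begin{lem}\label{lem:model}
Suppose that $K$ is nonempty and $\mu+\omega_i-\alpha_K$ is dominant. Then
$\kappa^{|K|}\,\bb(\Gamma_{\mu\omega_i}(K))$ is $V_K(\mu)$ if $K$ is rooted,
and $0$ otherwise.
\end{lem}

\begin{proof}
If $K$ is not rooted, some component of $K$ is joined to the rest of the graph
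at most through the vertex $0$. Then the graph or its matroid is disconnected,
and $\bb=0$.

Let $K$ be rooted. Write $\tau_j$ for the threshold of the edge from $j$ to
its parent, where the parent of $i$ is the vertex $1$. We eliminate the
vertices of $K$ by Lemma \ref{lem:sp}, children before parents. When $j$ is
reached, it has $\mu_j$ original edges to $0$ and one more for each child. By
dominance there is at least one such edge. Delete all of them but the least,
whose threshold we call $s_j$. The two remaining edges at $j$ form a
cocircuit. Contracting the larger one produces a factor $u^{\max(s_j,\tau_j)}$,
and leaves an edge from the parent of $j$ to $0$ with threshold
$n_j=\min(s_j,\tau_j)$.

At the end only $\infty$ and one parallel edge remain, and
$\cB^\circ=\{\emptyset\}$. Hence $\bb=\E\,W_i$, where
\[
W_j=\prod_{k\in K_j}u^{\max(s_k,\tau_k)} .
\]

Now $n_j$ is the minimum of $(\mu,\alpha_{K_j})+|K_j|$ independent thresholds,
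and these determine $W_j$. Conditioning on $n_j\ge n$ adds $n$ to each of them,
which multiplies $W_j$ by $u^{n|K_j|}$. Therefore
\[
\E\bigl[W_j\,\mathbf 1[n_j\ge n]\bigr]=z_j^n\,\E\,W_j .
\]
Weight the probability measure by the product of the $W_c$ over the children
$c$ of $j$, and normalize. Then $s_j$ becomes geometric with ratio
$q^{\mu_j}\prod_cz_c=z_j/t$, and remains independent of $\tau_j$.

For independent geometric variables $s$ and $\tau$ with ratios $a$ and $b$,
the minimum is geometric with ratio $ab$. Thus
\[
\E\,u^{\max(s,\tau)}
=\frac{1-a}{1-ua}+\frac{1-b}{1-ub}-\frac{1-ab}{1-uab}
=\frac{(1-a)(1-b)(1-u^2ab)}{(1-ua)(1-ub)(1-uab)} .
\]
Taking $a=z_j/t$ and $b=q$, we obtain
\[
\E\,W_j=\kappa^{-1}\,\frac{(1-z_j/t)(1-tz_j/q)}{(1-z_j)(1-z_j/q)}
\prod_c\E\,W_c ,
\]
and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By continuity, we may assume $q$ and $t$ algebraically independent. We first
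show that $Y_\mu=\pi_\mu$ for all dominant $\mu$.

For $\mu=0$ both sides are $1$. For $J\ne\emptyset$, the graph
$G_{\omega_i}(J)$ is connected only if $J$ is rooted at $i$. It is then a tree
with $|J|$ edges, so $\yy=\kappa^{-|J|}$. Thus $Y_{\omega_i}=1+\sum_Jx^J$,
summed over rooted $J$. This is also $\pi_{\omega_i}$, by the observation
following \eqref{eq:V}.

In general, write $\mu=\mu'+\omega_i$ with $\mu'$ dominant. Equation
\eqref{eq:pi} expresses $\pi_\mu$ in terms of $\pi_{\mu'}\pi_{\omega_i}$ and
the $\pi_{\mu-\alpha_K}$ with $K\ne\emptyset$. Proposition \ref{prop:Y} does
the same for $Y_\mu$. The coefficients agree, by Lemmas \ref{lem:pieri} and
\ref{lem:model}. So $Y_\mu=\pi_\mu$ by induction on $(\mu,\rho)$.

For arbitrary $\mu$ and $\nu$, equation \eqref{eq:pi} and Proposition
\ref{prop:Y} are now two expansions of the same element in the
$x^K\pi_{\mu+\nu-\alpha_K}$. These are linearly independent, since each
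$\pi_\lambda$ has constant term $1$.
\end{proof}

\begin{cor}
Let $\lambda=\mu+\nu-\alpha_K$ be dominant, and let $n^\lambda_{\mu\nu}$ be
the multiplicity of $V_\lambda$ in $V_\mu\otimes V_\nu$. For fixed $q$, the
function $\kappa^{-|K|}c^\lambda_{\mu\nu}(q,t)$ is a power series in $t/q$
with nonnegative coefficients, whose sum is $n^\lambda_{\mu\nu}$. In
particular, for all $0<q,t<1$,
\[
c^\lambda_{\mu\nu}(q,t)\ge0,
\]
with equality if and only if $n^\lambda_{\mu\nu}=0$. Moreover,
$c^\lambda_{\mu\nu}\le\kappa^{|K|}n^\lambda_{\mu\nu}$ for $t\le q$, and the
reverse inequality holds for $t\ge q$.
\end{cor}

\begin{proof}
These statements follow from the properties of $\bb$. The sum of the
coefficients is identified by setting $t=q$.
\end{proof}

\begin{rem}
If $K$ is connected and $\mu_i,\nu_i>0$ on $K$, the multiplicity is
$2^{|K|-1}$. In type $A$, the hypothesis says that
$\sum_{j\le k}(\mu_j+\nu_j-\lambda_j)\in\{0,1\}$ for all $k$, in terms of the
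parts of the three partitions. Duality \cite[VI.5]{Mac1} then gives positivity
for the conjugate triples as well.
\end{rem}

Setting $t=q^k$ and letting $q\to1$ gives the Heckman--Opdam polynomials with
multiplicity $k$; in type $A$ these are the Jack polynomials with parameter
$1/k$.

\begin{cor}
For $k>0$, the corresponding structure constant is
\[
c^{\mu+\nu-\alpha_K}_{\mu\nu}(k)
=k^{|K|}\,\E\sum_{B\in\cB^\circ}e^{(1-k)\tau(B)},
\]
where the thresholds on $\Gamma_{\mu\nu}(K)$ are now independent standard
exponential variables, and the sum is empty if the graph is disconnected. Thus
$k^{-|K|}c^{\mu+\nu-\alpha_K}_{\mu\nu}(k)$ is completely monotone on
$(0,\infty)$.
\end{cor}

\begin{proof}
The variables $-\tau_e\log q$ converge in law to independent exponentials, and
the sum is continuous away from ties. Choose $\delta>0$ with
$(1+\delta)(1-k)<1$. Then $\E\max(1,u^{\tau_e})^{1+\delta}$ stays bounded as
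$q\to1$, which gives uniform integrability.
\end{proof}

\begin{rem}
For the partitions $\mu=\nu=21$ and $\lambda=321$, the graph is the complete
graph on four vertices. Theorem \ref{thm:conv} gives
\[
k^{-2}c^\lambda_{\mu\nu}(k)=\frac{12}{k(2k+1)}+\frac2{k^2}
-\frac{12}{k(k+1)(k+2)}-\frac{16k+4}{k(k+1)(2k+3)},
\]
so that
\[
c^\lambda_{\mu\nu}(k)=\frac{6(2k^2+11k+2)}{(k+2)(2k+1)(2k+3)}.
\]
This recovers the irreducible quadratic factor in the familiar first example
of multiplicity two.
\end{rem}

Graphic arrangements have good reduction at every prime. Combining Theorems
\ref{thm:igusa} and \ref{thm:main}, we therefore obtain an integral of Selberg
type for the structure constants.

\begin{cor}
Let $q=p^{-s}$ with $s>0$, let $t=q/p$, and suppose that $\Gamma_{\mu\nu}(K)$
is connected. Then $(-p\kappa)^{-|K|}c^{\mu+\nu-\alpha_K}_{\mu\nu}(q,t)$ is
the finite part of
\[
\int_{\mathbb K^{|K|}}\prod_{i\in K}|x_i|^{s\mu_i}|x_i-1|^{s\nu_i}
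\prod_{\{i,j\}}|x_i-x_j|^s\,dx,
\]
where $\{i,j\}$ runs over the edges of the subdiagram $K$.
\end{cor}

\section{Open problems}

The main problem is to allow repeated simple roots. In the arrangements of
\cite{SV}, two variables attached to the same simple root interact with an
exponent of the opposite sign, and this has no interpretation as a threshold.
The normalization must change too. In rank one, the coefficient of
$e^{-j\alpha}$ in $e^{-\mu}P_\mu$ tends to $(t;q)_j/(q;q)_j$ for large $\mu$,
whereas $j$ independent variables would give $\kappa^j$. We do not know what
should replace the matroid in general.

Our proof also uses the fact that a single ratio $u=t/q$ is attached to every
root. It thus does not apply as it stands to Macdonald polynomials with
unequal parameters, or to Koornwinder polynomials. One would like to know for
which parameters the corresponding coefficients remain positive.

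Finally, the coefficients in the Pieri identity sought in \cite{Ra} are
expected to be sums rather than products. Theorem \ref{thm:conv} writes a
similar sum in a form whose support is evident, and it would be interesting to
have an elliptic analogue of it.

\end{document}
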